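\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{thm}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Uniform entanglement and primitive points]{Uniform Entanglement and Primitive Points on Elliptic Curves}
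\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$ and let $A\subseteq E(K)$ be a subgroup of positive rank. The conjecture of Lang and Trotter predicts the density of the primes modulo which $A$ generates the group of points of $E$. The predicted density can vanish because the Kummer fields $K(\ell^{-1}A)$, for $\ell$ prime, are entangled. We bound this entanglement independently of $E$, $A$ and $\ell$, without assuming any case of Serre's uniformity conjecture. We deduce that the vanishing of the density is decided at a finite level that depends only on $[K:\Q]$, and that for $K=\Q$ this level is $210$. Finally we determine all the indivisible points on elliptic curves over $\Q$ for which the density vanishes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Let $E$ be an elliptic curve over a number field $K$ and let $A$ be a subgroup of $E(K)$. For a prime $\ell$ we write $K_\ell=K(\ell^{-1}A)$ for the field generated by all points $Q$ with $\ell Q\in A$. If $\fp\nmid\ell$ is a prime of good reduction, with residue field $k_\fp$, then its Frobenius class in $\Gal(K_\ell\mid K)$ tells whether $\ell$ divides the index of the reduction of $A$ in $E(k_\fp)$. Hence, for squarefree $n$, the primes for which this index is coprime to $n$ have a density $\delta_n(E,A)$. Lang and Trotter \cite{langtrotter} conjectured, for $A=\langle P\rangle$ infinite, that
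\begin{align*}
\delta(E,A):=\inf_n\delta_n(E,A)
\end{align*}
is the density of the primes for which $A$ generates $E(k_\fp)$. Gupta and Murty \cite{gm} obtained results in this direction under GRH, for CM curves and for subgroups of large rank.

For the multiplicative group this is Artin's primitive root problem. There the fields $K_\ell$ fail to be independent in a way that is completely understood, and Lenstra \cite{lenstra} determined when the density vanishes. This is the origin of the theory of entangled radicals \cite{palenstijn}, which Tronto \cite{tronto} carried over to elliptic curves, building on joint work with Lombardo \cite{lt}. Their results bound the degrees $[K(n^{-1}A):K(E[n])]$ from below, uniformly in $E$ when $K=\Q$. They do not say when $\delta(E,A)$ is zero.

That question was taken up by Jones, Pappalardi and Stevenhagen \cite{jps}. They determined when $\delta_\ell(E,\langle P\rangle)=0$ for a single prime $\ell$, gave examples of an obstruction at level $6$, and left composite levels to future work. In their analysis, as in that of Campagna and Stevenhagen \cite{cs} for cyclic reduction, the level to be examined comes from Serre's open image theorem and so depends on the curve. For $A=0$, which is the setting of Koblitz's conjecture, the obstructions for non-CM curves over $\Q$ have been classified by Lee, Mayle and Rakvi \cite{lmr}.

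Our first goal is to remove the dependence on $E$ and $A$, over every number field. We measure entanglement by the fields
\begin{align*}
F_\ell:=K_\ell\cap\prod_{q\neq\ell}K_q ,
\end{align*}
where the product is the compositum over all other primes. Note that $[K_\ell:K]$ is at least of order $\ell$, and that $\Gal(K_\ell\mid K)$ has elements of order at least $(\ell-1)/[K:\Q]$.

\begin{thm}
\label{thm:ent}
For every $d\geq1$ there is an integer $e\geq 1$ with the following property. Let $K$ be a number field of degree at most $d$ and class number $h_K$, let $E$ be an elliptic curve over $K$, let $A$ be any subgroup of $E(K)$ and let $\ell$ be any prime. Then:
\begin{enumerate}[(1)]
\item every inertia group of $F_\ell\mid K$ has exponent dividing $e$;
\item the group $\Gal(F_\ell\mid K)$ has exponent dividing $eh_K$.
\end{enumerate}
\end{thm}

Let $D(A)$ be the set of primes $\ell$ such that $[K(\ell^{-1}\langle P\rangle):K(E[\ell])]<\ell^2$ for every $P\in A$. If $A$ has positive rank this set is finite, by \cite[Theorem 1.2]{ribet}.

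\begin{thm}
\label{thm:density}
For every $d\geq 1$ there are a squarefree integer $N$ and constants $c_1,c_2>0$ with the following property. Let $E$ be an elliptic curve over a number field $K$ of degree at most $d$ and let $A\subseteq E(K)$ be a subgroup of positive rank. If $\delta_N(E,A)>0$, then
\begin{align*}
\delta(E,A)\geq c_1\prod_{\ell\in D(A)}\left(1-\frac1\ell\right)^{c_2}>0 .
\end{align*}
\end{thm}

So in each degree there are only finitely many levels at which a minimal obstruction can occur. The same holds for cyclic reduction and for Koblitz's problem (Remark \ref{rem:cyclic}).

Our second goal is to make this explicit over $\Q$.

\begin{thm}
\label{thm:210}
Let $E$ be an elliptic curve over $\Q$ and let $A\subseteq E(\Q)$ be a subgroup of positive rank. Then $\delta(E,A)>0$ if and only if $\delta_{210}(E,A)>0$. This always holds if $E$ has no rational isogeny of degree $2$, $3$, $5$ or $7$.
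\end{thm}

In particular, if $A$ generates $E(\F_p)$ for one prime $p>7$ of good reduction, then $\delta(E,A)>0$. The primes dividing $210$ are those that occur as orders of rational torsion points, and such a point of order $\ell$ gives $\delta_\ell(E,\ell E(\Q))=0$.

The main concern of \cite{jps} is with points that are not divisible in $E(K)$. For these we give a complete answer over $\Q$. We denote by $\omega_\ell$ the cyclotomic character modulo $\ell$, and we view a field of degree at most $2$ as a character with values in $\{\pm1\}$.

\begin{thm}
\label{thm:class}
Let $E$ be an elliptic curve over $\Q$ with discriminant $\Delta$, and let $P\in E(\Q)$ be a point of infinite order with $P\notin\ell E(\Q)$ for $\ell=2,3,5,7$. Let $\Sigma$ be the set consisting of the following, possibly trivial, characters.
\begin{enumerate}[(1)]
\item If there is a rational $2$-isogeny to $E$, fix one, say $\varphi$, and take the characters of $\Q(\sqrt\Delta)$ and of $\Q(\varphi^{-1}(P))$.
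\item For every rational isogeny $\varphi:E'\to E$ of degree $3$, $5$ or $7$ with $P\in\varphi(E'(\Q))$, take the Galois character of $\ker\varphi$, provided that its values are $\pm1$.
\item If $\Q(E[3])=\Q(\zeta_3)$, take $\omega_3$.
\end{enumerate}
Let $R=\{1,\omega_3\}$ if $P\in 3E(\Q(E[3]))$, and $R=\{1\}$ otherwise. Then $\delta(E,\langle P\rangle)=0$ if and only if a product of an odd number of elements of $\Sigma$ lies in $R$.
\end{thm}

As in Artin's problem over $\Q$, the only entanglement that matters is therefore quadratic. That three quadratic characters with trivial product give an obstruction is the mechanism behind the examples in \cite{jps}. What is new is the full list and the fact that nothing else can happen.

All four theorems are unconditional and include curves with complex multiplication. Their limits are the following. We do not prove the conjecture of Lang and Trotter: we determine when it predicts a positive density. Theorem \ref{thm:ent} concerns the fields of prime level, which are the ones relevant to the density, and not the full $\ell$-adic towers. We have no analogue for abelian varieties of higher dimension.

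To separate the fields $K_\ell$ we compare Jordan--H\"older factors and inertia groups. Both ideas go back to Serre \cite{serre}; see also \cite{cs} and, for torsion fields over $\Q$, \cite{furio}. The uniformity comes from Merel's theorem \cite{merel} and its extension by Banwait and Derickx \cite{bd}.

\subsection{Notation}

We write $\cG=\Gal(\Kbar\mid K)$. The letters $\ell$ and $q$ denote primes. We let $\rho_\ell$ be the representation of $\cG$ on $E[\ell]$ and $H_\ell\subseteq\GL_2(\F_\ell)$ its image, so that $\det\rho_\ell=\omega_\ell$. We put $G_\ell=\Gal(K_\ell\mid K)$ and $V_\ell=\Gal(K_\ell\mid K(E[\ell]))$. Setting $v(P)=vQ-Q$, where $\ell Q=P$, identifies $V_\ell$ with an $H_\ell$-submodule of $\Hom(A,E[\ell])$.

We call an element of $\GL_2(\F_\ell)$ \emph{free} if $1$ is not one of its eigenvalues.

\subsection{Structure of the paper}

Section \ref{sec:groups} contains the group theory that we need, and Section \ref{sec:inertia} describes the subgroups generated by inertia. Theorems \ref{thm:ent} and \ref{thm:density} are proved in Section \ref{sec:general}, and Theorems \ref{thm:210} and \ref{thm:class} in Section \ref{sec:Q}.

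\section{Group-theoretic preliminaries}
\label{sec:groups}

We will often use Dickson's classification \cite[\S2]{serre}. A subgroup of $\GL_2(\F_\ell)$ of order divisible by $\ell$ is reducible or contains $\SL_2(\F_\ell)$. A subgroup of order prime to $\ell$ normalizes a Cartan subgroup or is \emph{exceptional}, that is, it has projective image $A_4$, $S_4$ or $A_5$.

\subsection{Chief factors}

We regard the chief factors of a finite Galois group over $K$ as groups with an action of $\cG$ by conjugation.

\begin{lem}
\label{lem:chief}
Let $L$ and $L_i$, for $i\in I$, be finite Galois extensions of $K$, and let $F$ be the compositum of the $L_i$. The image of $\Gal(\Kbar\mid F)$ in $\Gal(L\mid K)$ is a normal subgroup, and every chief factor of the quotient is isomorphic to a chief factor of some $\Gal(L_i\mid K)$.
\end{lem}
\begin{proof}
The quotient is $\Gal(L\cap F\mid K)$, so we may take $I$ finite. Adjoining the $L_i$ one at a time gives a normal series of $\Gal(F\mid K)$ whose factors are normal subgroups of the groups $\Gal(L_i\mid K)$. Now apply the Jordan--H\"older theorem for groups with operators.
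\end{proof}

\begin{lem}
\label{lem:cross}
Let $q\geq7$ and $\ell\neq q$. A chief factor of $G_\ell$ of order divisible by $q$ is either $\PSL_2(\F_\ell)$, or a group of order $q$ on which $\cG$ acts through $\{\pm1\}$.
\end{lem}
\begin{proof}
Since $V_\ell$ is an $\ell$-group, we are dealing with a chief factor of $H_\ell$, and $\ell\geq 7$. If $H_\ell$ is reducible, is exceptional or contains $\SL_2(\F_\ell)$, then the factor is central or equal to $\PSL_2(\F_\ell)$. In the remaining case $H_\ell$ has an abelian subgroup of index at most $2$, so the factor is a simple $\F_q$-module for a group of order at most $2$.
\end{proof}

\subsection{Free elements}

\begin{lem}
\label{lem:free}
Let $\ell$ be odd and let $H\subseteq\GL_2(\F_\ell)$ be a subgroup of order prime to $\ell$.
\begin{enumerate}[(1)]
\item In every coset of $\SL_2(\F_\ell)$ the proportion of non-free elements is at most $1/(\ell-1)$.
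\item The group $H$ has at most $60\ell^2$ elements, and at most $60\ell$ of them are not free.
\item Assume that $H$ is irreducible, let $N\neq1$ be a normal subgroup and let $g\in H$. If $\det N\neq1$ or $\det g\neq-1$, then $gN$ contains a free element.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\det(1-g)=1-\tr g+\det g$. At most $\ell^2+\ell$ matrices have a given trace and determinant, which gives (1).

Part (2) is clear for exceptional groups. A Cartan subgroup has fewer than $\ell^2$ elements, of which fewer than $2\ell$ are not free. The other coset in its normalizer consists of matrices of trace $0$, and at most $\ell+1$ of them have determinant $-1$.

For (3), the vectors fixed by $N$ form a proper $H$-stable subspace, so $\sum_{x\in N}x=0$. Therefore the average of $\det(1-gx)$ over $x\in N$ is $1$ if $\det N\neq1$, and $1+\det g$ otherwise.
\end{proof}

\subsection{Coverings by subgroups}

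We recall Scorza's theorem \cite{scorza}: a group is never the union of two proper subgroups, and if it is the union of three, then they all have index $2$. We also need the following variant.

\begin{lem}
\label{lem:cover}
Let $f_1,\dots,f_k:Z\to\F_3$ be non-zero group homomorphisms whose kernels cover $Z$, with $k\leq4$. Then $k=4$, no two of the $f_i$ are proportional, and they span a plane in $\Hom(Z,\F_3)$.
\end{lem}
\begin{proof}
The first kernel covers one third of $Z$, and each of the others covers at most two ninths of $Z$ outside it. Since $\frac13+3\cdot\frac29=1$, there are four distinct kernels, and the last three are disjoint outside the first. So $f_1$ lies in the span of any two of $f_2,f_3,f_4$.
\end{proof}

\section{Some results on inertia}
\label{sec:inertia}

For this section and the next we fix $d\geq 1$ and assume that $[K:\Q]\leq d$. Let $K'=K(E[12])$ and $d'=4608\,d$. The field $K'$ is totally complex, its degree over $K$ divides $\#\GL_2(\Z/12\Z)=4608$, and $E$ is semistable over it. For a finite place $w$ of $\Kbar$ we denote by $I_w$ its inertia group in $\Gal(\Kbar\mid K')$. The reduction type at $w$ always refers to $E$ over $K'$.

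\begin{lem}
\label{lem:local}
Let $w$ be a finite place of $\Kbar$.
\begin{enumerate}[(1)]
\item If $w\nmid\ell$, the image of $I_w$ in $G_\ell$ is an $\ell$-group. It is trivial if the reduction at $w$ is good.
\item If $w\mid\ell$, then $\#\omega_\ell(I_w)\geq(\ell-1)/d'$. If the reduction is ordinary or multiplicative, the semisimplification of $\rho_\ell$ on $I_w$ is $\omega_\ell\oplus1$.
\item If $w\mid\ell$ and the reduction is supersingular, every orbit of $I_w$ on $E[\ell]\setminus\{0\}$ has at least $(\ell-1)/d'$ elements, and some orbit has at least $(\ell^2-1)/d'$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the action on $E[\ell]$ is unipotent and $V_\ell$ is an $\ell$-group; in the case of good reduction multiplication by $\ell$ is finite \'etale on the smooth model. For (2) see \cite[\S1.11--1.12]{serre}.

In (3) the $\ell$-torsion lies in the formal group. With $w(\ell)=1$, the parameters of the $\ell^2-1$ non-zero points have positive valuations with sum $1$. The $\ell-1$ non-zero multiples of a point have the same valuation. So all valuations are at most $1/(\ell-1)$, and one is at most $1/(\ell^2-1)$. The claim follows because the absolute ramification index of $K'$ at $w$ is at most $d'$.
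\end{proof}

\begin{thm}[Merel \cite{merel}, Banwait--Derickx \cite{bd}]
\label{thm:bd}
For every $d\geq 1$ there is a constant $B(d)$ such that, if an elliptic curve over a number field of degree at most $d$ has a point of prime order $\ell$ over an everywhere unramified extension of that field, then $\ell\leq B(d)$.
\end{thm}

\begin{prop}
\label{prop:size}
Let $m\geq1$ be an integer, let $c=240(md')^2$ and let $\ell>\max(B(d'),5md'+1)$. Let $N$ be a normal subgroup of $H_\ell$ that contains all elements of order $\ell$ and the $m$-th powers of all elements of $\rho_\ell(I_w)$, for every $w\mid\ell$. Then:
\begin{enumerate}[(1)]
\item $\#N\geq\ell^2/c$;
\item in every coset of $N$ in $H_\ell$ the proportion of non-free elements is at most $c/\ell$;
\item the group $H_\ell/N$ is abelian or has order at most $c$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $n=(\ell-1)/(md')$, so that $5<n<\ell$ and $n^2\geq60\ell^2/c$.

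Assume for a moment that $H_\ell$ is reducible, and let $\psi$ be one of its two diagonal characters. It is the character of a stable line in $E[\ell]$ or in the $\ell$-torsion of a $K$-isogenous curve. By Lemma \ref{lem:local}(1) it is trivial on $I_w$ for $w\nmid\ell$, so by Theorem \ref{thm:bd} for $K'$ it is non-trivial on $I_w$ for some $w\mid\ell$. Parts (2) and (3) of the same lemma give $\#\psi(I_w)\geq(\ell-1)/d'$. Hence
\begin{align}
\label{eq:psi}
\#\psi(N)\geq n .
\end{align}

We now show that $\#N\geq n^2$ in all cases. If some $w\mid\ell$ is supersingular, then $\rho_\ell(I_w)$ has order at least $(\ell^2-1)/d'$. It is an extension of a cyclic group by an $\ell$-group, so its intersection with $N$ has index at most $m$, and we are done. If $\ell$ divides $\#H_\ell$, then $\#N\geq\ell\cdot\#\det N\geq\ell n$.

In the remaining case $N$ contains an element with eigenvalues $a$ and $1$, where $a$ has order at least $n>5$. By Dickson's classification $H_\ell$ normalizes a Cartan subgroup containing this element. The Cartan subgroup is then split, and we write the element as $\operatorname{diag}(a,1)$. If $H_\ell$ is not diagonal, then $N$ also contains $\operatorname{diag}(1,a)$. If it is diagonal, the second character is non-trivial on some $I_w$ with $w\mid \ell$, as we saw above, so $N$ contains $\operatorname{diag}(1,a')$ with $a'$ of order at least $n$. This proves that $\#N\geq n^2$, and hence (1).

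If $H_\ell\supseteq\SL_2(\F_\ell)$, then $N\supseteq\SL_2(\F_\ell)$, so $H_\ell/N$ is abelian and (2) follows from Lemma \ref{lem:free}(1). If $H_\ell$ is reducible, then $H_\ell/N$ is abelian and by \eqref{eq:psi} the proportion in (2) is at most $2/n\leq c/\ell$. Otherwise $\ell\nmid\#H_\ell$, and both (2) and (3) follow from Lemma \ref{lem:free}(2) and $\#N\geq60\ell^2/c$.
\end{proof}

\section{Uniform entanglement theory}
\label{sec:general}

\subsection{Initial definitions}

Let $G$ be the image of $\cG$ in $\prod_\ell G_\ell$. We view each $G_\ell$ as a subgroup of this product, and we put
\begin{align*}
N_\ell:=G\cap G_\ell=\Gal(K_\ell\mid F_\ell),\qquad Q_\ell:=G_\ell/N_\ell=\Gal(F_\ell\mid K).
\end{align*}
Since $G$ is closed, it contains $\prod_\ell N_\ell$. We denote by $\overline N_\ell$ the image of $N_\ell$ in $H_\ell$.

\begin{defi}
We say that $\sigma\in\cG$, or its image in $G$ or $G_\ell$, is \emph{primitive at $\ell$} if the homomorphism
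\begin{align*}
\kappa_\sigma:A&\longrightarrow E[\ell]/(\sigma-1)E[\ell]\\
P&\longmapsto\sigma Q-Q\qquad(\ell Q=P)
\end{align*}
is surjective.
\end{defi}

If $\sigma$ is a Frobenius element at a prime $\fp\nmid\ell$ of good reduction, the Kummer sequence identifies $\kappa_\sigma$ with the reduction map $A\to E(k_\fp)/\ell E(k_\fp)$. By Chebotarev's theorem $\delta_n(E,A)$ is the Haar measure of the set of elements of $G$ that are primitive at all $\ell\mid n$, and $\delta(E,A)$ is that of the elements that are primitive at all $\ell$.

\begin{rem}
\label{rem:translate}
If $\rho_\ell(\sigma)$ is free, then $\sigma$ is primitive at $\ell$. For $v\in V_\ell$ we have $\kappa_{v\sigma}(P)=\kappa_\sigma(P)+v(P)$. So if $E[\ell]/(\sigma-1)E[\ell]$ is a line and is generated by the elements $v(P)$ for a fixed $P\in A$, then at most a proportion $1/\ell$ of the coset $V_\ell\sigma$ is not primitive.
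\end{rem}

\subsection{Bounding the entanglement}

Let $C_0=\max(B(d'),2d'+1)$ and $m=\prod_{q\leq C_0}q^2$.

\begin{prop}
\label{prop:primeto}
For every prime $q>C_0$ the order of $Q_q$ is prime to $q$.
\end{prop}
\begin{proof}
A chief factor of $G_q$ of order divisible by $q$ is one of the following: the group $\PSL_2(\F_q)$, a constituent of $E[q]$, or the unipotent subgroup $U$ of a reducible $H_q$. Suppose that it occurs in $Q_q$. By Lemmas \ref{lem:chief} and \ref{lem:cross} it has order $q$, and $\cG$ acts on it through $\{\pm1\}$.

Such a group is not a constituent of $E[q]$. Otherwise $E$ or an isogenous curve would have a point of order $q$ over a field of degree at most $2d$, against Theorem \ref{thm:bd}. Hence $V_q\subseteq N_q$, the group $H_q$ is reducible, the subgroup $U$ is not contained in $\overline N_q$, and the ratio of the two diagonal characters has order at most $2$.

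Let $w\mid q$. If the reduction at $w$ were ordinary or multiplicative, this ratio would have order at least $(q-1)/d'>2$. So the reduction is good and supersingular. By Lemma \ref{lem:local}(1) the group $I_w$ acts trivially on $K_\ell$ for all $\ell\neq q$, and so $\rho_q(I_w)\subseteq\overline N_q$. This group does not contain $U$, so it is a tame inertia group, cyclic of order dividing $q-1$. But by Lemma \ref{lem:local}(3) its order is at least $(q^2-1)/d'>q-1$, a contradiction.
\end{proof}

\begin{cor}
\label{cor:inertia}
For every $\ell>C_0$ and every finite place $w$, the image of $I_w$ in $Q_\ell$ has exponent dividing $m$.
\end{cor}
\begin{proof}
If $w\nmid\ell$ the image is an $\ell$-group, so it is trivial. Let $w\mid\ell$. It suffices to consider elements $\tau\in I_w$ that generate a pro-$q$ group for some $q\neq\ell$. By Lemma \ref{lem:local}(1) the image of $\tau$ in $G$ is of the form $\tau_q\tau_\ell$, with $\tau_q\in G_q$ and $\tau_\ell\in G_\ell$.

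If $q>C_0$, then $\tau_q\in N_q$ by Proposition \ref{prop:primeto}, so $\tau_\ell\in G\cap G_\ell=N_\ell$. If $q\leq C_0$, we use that the Sylow $q$-subgroups of $G_q$ have exponent dividing $q^2$, which gives $\tau_\ell^{q^2}\in N_\ell$.
\end{proof}

From now on we let $c=240(md')^2$ and $C=\max(C_0,2c)$. By the last two results, for every $\ell>C$ we have $V_\ell\subseteq N_\ell$, and Proposition \ref{prop:size} applies to $\overline N_\ell$.

\begin{proof}[Proof of Theorem \ref{thm:ent}]
For $\ell\leq C$ the exponent of $G_\ell$ divides $\ell\cdot\#\GL_2(\F_\ell)$, so assume that $\ell>C$. By Corollary \ref{cor:inertia} the inertia groups of $F_\ell\mid K$ have exponent dividing $4608\,m$. The group $Q_\ell=H_\ell/\overline N_\ell$ has order at most $c$ or is abelian. In the second case the inertia groups generate a subgroup of exponent dividing $4608\,m$. By class field theory the quotient by this subgroup is a quotient of the narrow class group, whose exponent divides $2h_K$.
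\end{proof}

\subsection{Bounding the density}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $N$ be the product of the primes up to $C$. For $\ell>C$ let $\beta_\ell$ be the largest proportion of non-primitive elements in a coset of $N_\ell$ in $G_\ell$. By Proposition \ref{prop:size}(2) we have $\beta_\ell\leq c/\ell<1/2$.

If $\ell\notin D(A)$, there is $P\in A$ such that $v\mapsto v(P)$ maps $V_\ell$ onto $E[\ell]$. Remark \ref{rem:translate} then applies to every $\sigma$ for which $\rho_\ell(\sigma)$ is neither free nor trivial, so
\begin{align*}
\beta_\ell\leq\frac c\ell\cdot\frac1\ell+\frac1{\#\overline N_\ell}\leq\frac{2c}{\ell^2}.
\end{align*}
On a coset of $\prod_{\ell>C}N_\ell$ in $G$ the components at $\ell\leq C$ are constant, and the other components are independent. Integrating over these cosets we find
\begin{align*}
\delta(E,A)&\geq\delta_N(E,A)\prod_{\ell>C}(1-\beta_\ell)\\
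&\geq\delta_N(E,A)\prod_{\ell>C}\left(1-\frac{2c}{\ell^2}\right)\prod_{\ell\in D(A)}\left(1-\frac1\ell\right)^{2c}.
\end{align*}

It remains to bound $\delta_N(E,A)$ from below. Let $\sigma$ be primitive at all $\ell\leq C$. For each such $\ell$ two points of $A$ suffice to make $\kappa_\sigma$ surjective, and all these points generate a subgroup $A'$ with at most $2C$ generators. Every element that agrees with $\sigma$ on $K(N^{-1}A')$ is primitive at all $\ell\leq C$. Hence $\delta_N(E,A)\geq N^{-4-4C}$.
\end{proof}

\begin{rem}
\label{rem:cyclic}
The conjectural density of the primes of cyclic reduction is the measure of the set of $\sigma$ with $\rho_\ell(\sigma)\neq1$ for all $\ell$ (see \cite{cs}). The proof above, with $\beta_\ell\leq c/\ell^2$, shows that it either vanishes already at level $N$ or is bounded below in terms of $d$ alone. Similarly, for every subgroup $A$, including $A=0$, the condition $\delta_N(E,A)>0$ implies $\delta_n(E,A)>0$ for all squarefree $n$.
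\end{rem}

\begin{rem}
Let $K=\Q$ and let $A$ be torsion-free, with divisibility parameter $d_A$ in the sense of \cite{tronto}. By \cite[Theorem 1.3]{tronto} every prime in $D(A)$ divides $d_A$ or a universal constant. So for $d_A=1$ the density $\delta(E,A)$ is either zero or larger than an absolute positive constant.
\end{rem}

\section{Elliptic curves over \texorpdfstring{$\Q$}{Q}}
\label{sec:Q}

In this section $K=\Q$. We will use the following theorems.
\begin{enumerate}[(1)]
\item A rational torsion point of prime order has order at most $7$ \cite{mazur77}.
\item The degree of a rational cyclic isogeny is at most $19$ or is one of $21$, $25$, $27$, $37$, $43$, $67$, $163$ \cite{mazur78,kenku}. In particular, if $H_b$ is reducible for a prime $b\geq11$, then $H_\ell$ is irreducible for all $\ell\neq b$.
\item If $\ell\geq11$ and $H_\ell$ normalizes a split Cartan subgroup, then $E$ has complex multiplication \cite{bpr,bdmtv}.
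\end{enumerate}
We also recall that if $E$ has potentially good reduction at $q\geq5$, then inertia at $q$ acts on the torsion of order prime to $q$ through a cyclic group $\Phi_q$ of order $1$, $2$, $3$, $4$ or $6$. An element of order $2$ of $\Phi_q$ acts as $-1$, and $E$ has good reduction over the corresponding extension of $\Q_q^{\mathrm{nr}}$ \cite[\S5.6]{serre}.

\subsection{Large primes}

\begin{lem}
\label{lem:large}
If $\ell\geq11$ and $H_\ell$ is irreducible, every coset of $\overline N_\ell$ in $H_\ell$ contains a free element.
\end{lem}
\begin{proof}
Assume first that $H_\ell\supseteq\SL_2(\F_\ell)$. By Lemma \ref{lem:chief} the group $\PSL_2(\F_\ell)$ is not a chief factor of $Q_\ell$. So $\overline N_\ell\supseteq\SL_2(\F_\ell)$, and we apply Lemma \ref{lem:free}(1).

Otherwise $\ell\nmid\#H_\ell$. If the reduction at $\ell$ were potentially multiplicative, inertia would provide an element with eigenvalues in $\F_\ell$ and projective order $\ell-1>5$. Then $H_\ell$ would normalize a split Cartan subgroup, so $E$ would have complex multiplication and integral $j$-invariant, which is absurd. Hence the reduction is potentially good. The kernel of the map from inertia to $\Phi_\ell$ acts trivially on $K_q$ for all $q\neq\ell$, and $\omega_\ell$ is non-trivial on it because $\ell-1>6$. Thus $\det\overline N_\ell\neq1$, and we apply Lemma \ref{lem:free}(3).
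\end{proof}

\subsection{Curves without isogenies of small degree}

\begin{lem}
\label{lem:minusone}
Assume that $H_3$ is irreducible. Let $F=\Qab K_2$ if $H_2$ is irreducible, and $F=\Qab$ otherwise. The image of $\Gal(\Qbar\mid F)$ in $G_3$ contains $V_3$, and its image in $H_3$ contains $-1$.
\end{lem}
\begin{proof}
The chief factors in $V_3$ have order $9$, so the first claim follows from Lemma \ref{lem:chief}. The group $H_3$ is not abelian, since it would then preserve the eigenlines of complex conjugation. Its commutator subgroup is not a $3$-group, by irreducibility, so it contains $-1$, the only involution of $\SL_2(\F_3)$. This commutator subgroup is the image of $\Gal(\Qbar\mid\Qab)$. The chief factors in $\Gal(F\mid\Qab)$ have order $3$ or $4$, so the chief factor $\{\pm1\}$ lies in the image of $\Gal(\Qbar\mid F)$.
\end{proof}

\begin{prop}
\label{prop:noisog}
Assume that $H_\ell$ is irreducible for $\ell=2,3,5,7$. Then there is $\sigma\in\cG$ such that $\rho_\ell(\sigma)$ is free for $\ell=2,3,5,7$ and for every $\ell$ such that $H_\ell$ is reducible.
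\end{prop}
\begin{proof}
There is at most one prime $b\geq11$ for which $H_b$ is reducible. Let $\psi_1,\psi_2$ be its diagonal characters, and ignore them below if there is no such prime. Let $L$ be the compositum of $\Q(E[2])$ and of the fields cut out by $\psi_1$ and $\psi_2$. Let $\cG_0\subseteq\cG$ be the subgroup that fixes $\zeta_5$ and all quadratic fields.

We claim that each $\psi_i$ is non-trivial on $\cG_0$. If not, $\psi_i^2$ is trivial or is the character of $\Q(\sqrt5)$. In the first case a quadratic twist of a curve isogenous to $E$ has a rational point of order $b$, which is impossible. In the second case such a twist exists over $\Q(\sqrt5)$, where $2$ is inert. An elliptic curve over $\F_4$ has at most $9$ points and an additive fibre has at most $4$ components of multiplicity one, so $E$ has potentially multiplicative reduction at $2$. On a decomposition group at $2$ we then have $\psi_i^2\in\{1,\omega_b^2\}$. Evaluating at Frobenius gives $-1\equiv1$ or $-1\equiv4\pmod b$, a contradiction.

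The kernel of $\rho_2$ has index $3$ in $\cG_0$. By Scorza's theorem there is $\sigma\in\cG_0$ outside the kernels of $\rho_2$, $\psi_1$ and $\psi_2$. Then $\rho_2(\sigma)$ and $\rho_b(\sigma)$ are free, and $\omega_q(\sigma)\neq-1$ for $q=3,5,7$. Since $\det\rho_3(\sigma)=1$, one of $\pm\rho_3(\sigma)$ is free. By Lemma \ref{lem:minusone} we can make $\rho_3(\sigma)$ free without changing $\sigma$ on $L\Qab$.

We now modify $\sigma$ by an element of $\Gal(\Qbar\mid L_q)$, first for $q=5$ and then for $q=7$, where
\begin{align*}
L_5=L(E[3],\zeta_7),\qquad L_7=L(E[3],E[5]).
\end{align*}
Each step preserves what has been achieved before, and at its start we have $\omega_q(\sigma)\neq-1$. If $H_q\supseteq\SL_2(\F_q)$ we conclude by Lemmas \ref{lem:chief} and \ref{lem:free}(1). Otherwise, by Lemma \ref{lem:free}(3), it is enough to show that $\Q(E[q])\not\subseteq L_q$. Assume the contrary, so that in particular $\zeta_q\in L_q$.

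Suppose that the reduction at $q$ is potentially good. The field $L_q$ lies in a torsion field of level prime to $q$, so $\omega_q$ induces a surjection $\Phi_q\to\F_q^\times$, which must be an isomorphism. The involution of $\Phi_q$ acts as $-1$, so it is central in $\Gal(L_q\mid\Q)$. Its image in $H_q$ is a central involution of determinant $-1$, and this contradicts irreducibility.

Suppose that the reduction at $q$ is potentially multiplicative, so that inertia acts on the torsion of order prime to $q$ by unipotent matrices up to sign. For $q=5$ its image in $\Gal(L_5\mid\Q)$ has exponent dividing $6$, so $\zeta_5\notin L_5$. For $q=7$ its image in $\Gal(L(E[5])\mid\Q)$ has exponent dividing $10$, so the cubic subfield of $\Q(\zeta_7)$ lies in $L_7$ but not in $L(E[5])$. Then $H_3$ has a central chief factor of order $3$. But if $3$ divides $\#H_3$, then $H_3=\GL_2(\F_3)$, which has no such factor.
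\end{proof}

\subsection{The affine action}

In this subsection $A=\langle P\rangle$ with $P\notin\ell E(\Q)$. The group $G_\ell$ acts faithfully and without fixed points on the affine plane $\{Q\mid\ell Q=P\}$, and $V_\ell\subseteq E[\ell]$ is its group of translations. Recall that a group of order prime to $\ell$ acting on an affine space over $\F_\ell$ has a fixed point.

Let $\Lambda\subseteq E[\ell]$ be a stable line, and let $\chi$ be the character of $E[\ell]/\Lambda$. Multiplication by $\ell$ induces an isogeny $\varphi:E/\Lambda\to E$ with kernel $E[\ell]/\Lambda$, and every rational $\ell$-isogeny to $E$ arises in this way. The quotient of the affine plane by $\Lambda$ is the affine line $\varphi^{-1}(P)$. From the definition we see that
\begin{equation}
\label{eq:crit}
\begin{minipage}{0.85\textwidth}
an element $\sigma$ with $\chi(\sigma)=1$ is primitive at $\ell$ if and only if $\rho_\ell(\sigma)\neq1$ and $\sigma$ acts non-trivially on $\varphi^{-1}(P)$.
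\end{minipage}
\end{equation}

\begin{lem}
\label{lem:affine}
Let $\ell\in\{3,5,7\}$ and assume that $V_\ell\neq E[\ell]$. Then there is a stable line $\Lambda\supseteq V_\ell$, and one of the following holds.
\begin{enumerate}[(a)]
\item We have $V_\ell=\Lambda$ and $P\in\varphi((E/\Lambda)(\Q))$.
\item We have $\ell\in\{3,5\}$ and $\chi=\omega_\ell^{-1}$. The Sylow $\ell$-subgroup $S$ of $G_\ell$ is larger than $V_\ell$, and every element of $S\setminus V_\ell$ is primitive.
\end{enumerate}
\end{lem}
\begin{proof}
If $H_\ell$ were irreducible we would have $V_\ell=0$ and $G_\ell=H_\ell$. This group has order prime to $\ell$ or contains the central element $-1$, and in both cases it has a fixed point. So there is a stable line $\Lambda\supseteq V_\ell$, and $S$ is normal. It acts on $\varphi^{-1}(P)$ by translations, through its quotient $S/V_\ell$ of order at most $\ell$.

Suppose that this action is trivial. Then $G_\ell/S$ fixes a point of $\varphi^{-1}(P)$. If we had $V_\ell=0$, then $S$ would be trivial or generated by an element $u$ with $uQ-Q\in\Lambda=(u-1)E[\ell]$. The fixed points of $S$ would form a non-empty affine subspace, and $G_\ell/S$ would fix one of them. So we are in case (a).

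Otherwise $S/V_\ell\cong E[\ell]/\Lambda$ as Galois modules, that is $\omega_\ell\chi^{-2}=\chi$. This is impossible for $\ell=7$, and it gives $\chi=\omega_\ell^{-1}$ for $\ell=3,5$. The last claim follows from \eqref{eq:crit}.
\end{proof}

\begin{cor}
\label{cor:57}
Let $\ell\in\{5,7\}$. There are a character $\lambda_\ell:\cG\to\F_\ell^\times$ and an element $a_\ell\in\F_\ell^\times$ such that every $\sigma$ with $\lambda_\ell(\sigma)\neq a_\ell$ becomes primitive at $\ell$ after multiplication by an element of a normal $\ell$-subgroup of $G_\ell$. Moreover, one of the following holds:
\begin{enumerate}[(1)]
\item $\lambda_\ell$ belongs to the set $\Sigma$ of Theorem \ref{thm:class}, and $a_\ell=1$;
\item $\ell=5$ and $\lambda_5$ has order $4$;
\item $\ell=7$, the order of $\lambda_7$ is divisible by $3$, and $a_7=1$.
\end{enumerate}
\end{cor}
\begin{proof}
By Remark \ref{rem:translate} we can take $(\lambda_\ell,a_\ell)=(\omega_\ell,1)$ if $V_\ell=E[\ell]$, and $(\chi,1)$ if $V_\ell=\Lambda$. In the second case $\chi^2=1$ can only happen in case (a) of the lemma, and then $\chi\in\Sigma$.

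If $V_\ell=0$, then $\ell=5$ and the diagonal characters are $\omega_5^2$ and $\omega_5^{-1}$. We take $(\omega_5,-1)$. Indeed, if $\omega_5(\sigma)=\pm2$ then $\rho_5(\sigma)$ is free, and if $\omega_5(\sigma)=1$ then $\sigma$ lies in $S$, which contains primitive elements.
\end{proof}

\subsection{Main theorems}

\begin{proof}[Proof of Theorem \ref{thm:210}]
If $E$ has no rational isogeny of degree $2$, $3$, $5$ or $7$, let $\sigma$ be as in Proposition \ref{prop:noisog}. Otherwise $H_\ell$ is irreducible for all $\ell\geq11$; in this case assume that $\delta_{210}(E,A)>0$, and let $\sigma$ be primitive at $2$, $3$, $5$ and $7$.

In both cases Lemma \ref{lem:large} allows us to multiply $\sigma$ by an element of $\prod_{\ell\geq11}N_\ell$ so that it becomes primitive at every prime. Hence $\delta_n(E,A)>0$ for all squarefree $n$, and $\delta(E,A)>0$ by Theorem \ref{thm:density}. The converse is clear.
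\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Call $\sigma\in\cG$ \emph{admissible} if $\chi(\sigma)=-1$ for all $\chi\in\Sigma$ and $\chi(\sigma)=1$ for all $\chi\in R$. By linear algebra over $\F_2$, an admissible element exists if and only if no product of an odd number of elements of $\Sigma$ lies in $R$. By Theorem \ref{thm:210} we must show that this is equivalent to the existence of an element that is primitive at $2$, $3$, $5$ and $7$.

Let $\sigma$ be primitive at these primes. Since $A$ is cyclic we have $\rho_\ell(\sigma)\neq1$, and together with \eqref{eq:crit} this gives $\chi(\sigma)=-1$ for all $\chi\in\Sigma$. If $\omega_3\in R$, then $V_3=0$, so we are in case (b) of Lemma \ref{lem:affine} and $G_3\cong S_3$. An element of $G_3$ with $\omega_3=-1$ has a fixed point and is not free, so it is not primitive. Hence $\sigma$ is admissible.

Conversely, let $\sigma_0$ be admissible. If $H_2$ is reducible, every admissible element is primitive at $2$, by \eqref{eq:crit}. We proceed in four steps.

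\emph{Step 1: characters of $2$-power order.} Suppose that $V_3=E[3]$ and that $\rho_3$ is a sum of two characters. We claim that $\sigma_0$ can be chosen with $\rho_3(\sigma_0)\neq1$. If one of the characters is trivial, then $\omega_3\in\Sigma$ and this is automatic. Otherwise they are distinct non-trivial quadratic characters. The isogeny class of $E$ contains a cyclic $9$-isogeny, so $E$ has no isogeny of degree $5$ or $7$. Hence $R=\{1\}$ and $\#\Sigma\leq2$. A quadratic character that is trivial on all admissible elements is a product of an even number of elements of $\Sigma$. There is at most one non-trivial such product, and the claim follows.

Multiplying $\sigma_0$ by a square does not affect quadratic characters, so we may also assume that $\lambda_5(\sigma_0)\neq a_5$.

\emph{Step 2: elements of $3$-power order.} Let $X$ be the Galois group over $\Q$ of the compositum of $\Q(E[2])$, of the fields cut out by $\Sigma$, $R$, $\lambda_5$ and $\lambda_7$ and, if $H_3$ is reducible, of $K_3$. It has a normal Sylow $3$-subgroup $T$, and $X/T$ is a $2$-group. Let $s$ be the $2$-part of the image of $\sigma_0$ in $X$, and let $Z$ be the centralizer of $s$ in $T$. As the orders of $s$ and $T$ are coprime, in every quotient of $X$ the group $Z$ maps onto the centralizer of $s$ in the image of $T$.

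For every $t\in Z$ the element $st$ is admissible and satisfies $\lambda_5(st)\neq a_5$. We want to choose $t$ such that moreover:
\begin{enumerate}[(i)]
\item $\lambda_7(st)\neq1$;
\item $\rho_2(st)\neq1$;
\item $st$ is primitive at $3$, if $H_3$ is reducible.
\end{enumerate}
Condition (i) holds for all $t$ if $\lambda_7\in\Sigma$, and condition (ii) holds for all $t$ if $\rho_2(s)\neq1$. Otherwise each of them holds outside the kernel of a non-zero homomorphism $Z\to\F_3$, given by $\lambda_7$ and by $\rho_2$ respectively. For (iii) there are three cases.
\begin{itemize}
\item If $\rho_3(s)=-1$, then $\rho_3(st)$ is always free.
\item Let $\rho_3(s)$ have eigenvalues $1$ and $-1$. Then $\omega_3\notin R$, so $V_3\neq0$. If $V_3=\Lambda$, then $\chi(s)=-1$ in both cases of Lemma \ref{lem:affine}. So $V_3$ always contains the line fixed by $\rho_3(s)$, and the image of $Z$ in $G_3$ is the group of translations along this line. As $s$ has a fixed point, $st$ is primitive whenever $t$ is non-trivial in $G_3$. This excludes the kernel of one non-zero homomorphism $Z\to\F_3$.
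\item Let $\rho_3(s)=1$, so that $Z$ maps onto the Sylow $3$-subgroup of $G_3$. By admissibility we are not in case (a) of Lemma \ref{lem:affine}. So we are in case (b), or else $V_3=E[3]$ and, by Step 1, $\rho_3$ is not semisimple. By \eqref{eq:crit} we have to avoid the kernels of two non-zero homomorphisms $Z\to\F_3$, given by $\rho_3$ and by the action on $\varphi^{-1}(P)$.
\end{itemize}

Assume that all these kernels cover $Z$. By Lemma \ref{lem:cover} there are four homomorphisms, pairwise non-proportional and spanning a plane. In particular $\rho_2(s)=1$ and $\rho_3(s)=1$, so $s$ is central and $Z=T$. The four homomorphisms are eigenvectors for the action of $X$ on $\Hom(T,\F_3)$, so $X$ acts on their plane by scalars. But it acts trivially on the one given by $\lambda_7$, and by $\omega_3$ on the one given by $\rho_3$. This contradiction shows that a suitable $t$ exists. Let $\sigma\in\cG$ be a lift of $st$.

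\emph{Step 3: the primes $2$ and $3$.} The element $\sigma$ is already primitive at $2$, unless $H_2=\GL_2(\F_2)$ and $\rho_2(\sigma)$ has order $2$. In that case $V_2=E[2]$, because otherwise $G_2\cong S_3$ would fix the unique fixed point of its subgroup of order $3$. By Remark \ref{rem:translate} we can make $\sigma$ primitive at $2$ by means of an element of $V_2$. Since $V_2$ is a chief factor of order $4$, by Lemma \ref{lem:chief} we can do so without changing $\sigma$ on $\Qab$ or, if $H_3$ is reducible, on $K_3$.

If $H_3$ is irreducible, then $V_3=E[3]$ by Lemma \ref{lem:affine}. Using Lemma \ref{lem:minusone} we first arrange that $\rho_3(\sigma)\neq1$, and then make $\sigma$ primitive at $3$ by means of an element of $V_3$. This does not change $\sigma$ on $\Qab$, and it preserves primitivity at $2$.

\emph{Step 4: the primes $5$ and $7$.} We still have $\lambda_\ell(\sigma)\neq a_\ell$ for $\ell=5,7$. For such $\ell$ the compositum of the other three fields among $K_2,K_3,K_5,K_7$ has degree prime to $\ell$. So every element of $G_\ell$ of $\ell$-power order is the restriction of an automorphism that fixes those three fields. By Corollary \ref{cor:57} we can make $\sigma$ primitive at $5$ and then at $7$, and the proof is complete.
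\end{proof}

\end{document}
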